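\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\subg}{\text{sub-gaussian}}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\Ad}{A^{\mathrm d}}
\newcommand{\un}{\underline{n}}
\newcommand{\bD}{\overline{\Delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A sharp Hanson-Wright inequality in Hilbert spaces\\ with application to exact recovery by $K$-means}
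\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a two-sided Hanson-Wright inequality for independent sub-gaussian random variables in a separable Hilbert space, without the Bernstein condition required by Chen and Yang. The inequality has three numerical constants, and each is best possible. We also find the worst-case order of every moment, for every weighting matrix and every covariance proxy, and the least possible value of each of the two constants in the classical scalar inequality. As an application, we show that the semidefinite relaxation of $K$-means recovers sub-gaussian clusters exactly at the Gaussian cutoff. For functional data this holds with $n^{o(1)}$ clusters, whereas in high dimension it can fail with a constant multiple of $\log n$ clusters.
\end{abstract}

\section{Introduction}

The Hanson-Wright inequality \cite{HW,RV} bounds the deviation of a quadratic form in independent sub-gaussian variables by two norms of its matrix. Motivated by the clustering of functional and kernel data, Chen and Yang \cite{CY} extended it to
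\begin{equation}\label{eq:Q}
Q=\sum_{i,j=1}^n a_{ij}\langle X_i,X_j\rangle ,
\end{equation}
where the $X_i$ take values in a Hilbert space and may have dependent coordinates. With the sub-gaussian norm normalized to one (see Definition~\ref{def:subg}), their main theorem reads as follows.

\begin{thm}[Chen and Yang \cite{CY}]\label{thm:CY}
Let $X_1,\dots,X_n$ be independent $\subg(\Gamma)$ random variables with covariance operators $\Sigma_i$. Assume the Bernstein condition
\begin{equation}\label{eq:bern}
\E\big|\|X_i\|^2-\E\|X_i\|^2\big|^k\le C\,k!\,\|\Gamma\|_{\op}^{k-2}\|\Sigma_i\|_{\HS}^2,\qquad k\ge3 .
\end{equation}
Then for every $t>0$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:CY}
|Q-\E Q|\le C'\big(\|A\|_{\HS}\|\Gamma\|_{\HS}\sqrt t+\|A\|_{\op}\|\Gamma\|_{\op}\,t\big).
\end{equation}
\end{thm}

This leaves two questions: what is true without \eqref{eq:bern}, and what are the right constants? Several special cases are understood. For Gaussian variables, explicit bounds are in \cite{LM,Mos}. Hsu, Kakade and Zhang \cite{HKZ} obtain the Gaussian upper tail for a positive semidefinite form in one sub-gaussian vector, but their bound is not centered at the mean. Li \cite{Li} treats diagonal-free forms in random vectors by decoupling. The closest work on constants is by Ziemann \cite{Zie}, for real variables. He shows that a diagonal-free form has a moment generating function no larger than its Gaussian counterpart. For general $A$ and $\Gamma=1$ he obtains the deviation bound $\max\{\sqrt{80t}\,\|A\|_{\HS},\,24t\|A\|_{\op}\}$. In other directions, \cite{Ada} assumes convex concentration, and \cite{ALM,BMM} study real variables with coefficients in a Banach space.

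In this paper we answer both questions. Let $\Ad$ and $\Ao$ be the diagonal and off-diagonal parts of $A$. Assuming only sub-gaussianity, Theorem~\ref{thm:main} replaces the right-hand side of \eqref{eq:CY} by
\[
\big(2\|\Ao\|_{\HS}\|\Gamma\|_{\HS}+\kappa\|\Ad\|_{\HS}\|\Gamma\|_{\tr}\big)\sqrt t+2\|A\|_{\op}\|\Gamma\|_{\op}\,t ,
\]
where $\kappa\approx2.524$ is determined by three-point distributions. None of the constants $2,\kappa,2$ can be lowered, and the trace norm cannot be avoided (Theorem~\ref{thm:opt}). Bounding the two parts of $Q$ separately would lose the last constant. We treat them together, by sharing one relative entropy bound between conditional means and conditional variances.

Section~\ref{sec:kmeans} returns to the clustering problem of \cite{CY}. We extend the exact recovery cutoff of \cite{CYcut} from isotropic Gaussian noise to sub-gaussian noise in a Hilbert space. We also replace the requirement in \cite{CY,FC,GV} that the squared separation grow linearly in the number of clusters by a condition adapted to the spectrum of $\Gamma$. Linear growth turns out to be necessary in high dimension.

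\section{Sharp Hanson-Wright inequality in Hilbert spaces}\label{sec:HW}

\subsection{Sub-gaussian random variables and the constant $\kappa$}

Let $\bH$ be a real separable Hilbert space. Let $\Gamma\ne0$ be a positive semidefinite trace class operator on $\bH$, with eigenvalues $\gamma_1\ge\gamma_2\ge\cdots$.

\begin{defn}[Sub-gaussian random variable]\label{def:subg}
A centered random variable $X$ in $\bH$ is $\subg(\Gamma)$ if $\E e^{\langle z,X\rangle}\le e^{\langle\Gamma z,z\rangle/2}$ for all $z\in\bH$. If $\bH=\R^d$ and $\Gamma=I_d$, we call $X$ standard sub-gaussian.
\end{defn}

The definition implies $\E\langle z,X\rangle^2\le\langle\Gamma z,z\rangle$. A variable with $\|X\|_{\psi_2,\Gamma}\le L$ in the notation of \cite{CY} is $\subg(L^2\Gamma)$. Set
\[
v_*=\sup\{\Var(\xi^2):\ \xi\text{ standard sub-gaussian in }\R\},\qquad \kappa=\sqrt{2v_*}.
\]

\begin{lem}\label{lem:vstar}
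We have $3<v_*<\infty$ and
\[
v_*=\sup_{0<p<1}\ \inf_{x>0}\ \frac{p(1-p)\,x^4}{4\log^2(1-p+p\cosh x)} .
\]
\end{lem}

The proof is in Appendix~\ref{app}. Numerically, the formula gives $v_*\approx3.185$, near $p=0.135$, and $\kappa\approx2.524$. No proof below relies on these decimal values.

\medskip\noindent{\bf Notation.} The operator, Hilbert-Schmidt and trace norms are $\|\cdot\|_{\op}$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\tr}$. We write $\|\cdot\|_{L^p}$ for the $L^p$ norm of a random variable and $|M|_1=\sum_{i,j}|M_{ij}|$. Unless stated otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\asymp$ are universal. The matrix $A$ in \eqref{eq:Q} is taken symmetric. This loses nothing, since symmetrizing $A$ preserves $Q$ and increases none of the norms in our bounds.

\subsection{The inequality}

We begin with a one-sided bound for a non-negative diagonal, allowing a linear term.

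\begin{prop}[Gaussian comparison: non-negative diagonal]\label{prop:comp}
Let $X_1,\dots,X_n$ be independent $\subg(\Gamma)$ and let $G_1,\dots,G_n$ be independent $N(0,\Gamma)$. Let $F(x)=\sum_{i,j}a_{ij}\langle x_i,x_j\rangle+\sum_i\langle b_i,x_i\rangle$, where $a_{ii}\ge0$ and $b_i\in\bH$. Then $\E e^{\lambda F(X)}\le\E e^{\lambda F(G)}$ for all $\lambda\ge0$. Moreover, with
\[
V=2\|A\|_{\HS}^2\|\Gamma\|_{\HS}^2+\sum_i\langle\Gamma b_i,b_i\rangle,\qquad B=2\|A\|_{\op}\|\Gamma\|_{\op},
\]
the variable $F_0=F(X)-\tr(A)\|\Gamma\|_{\tr}$ satisfies, for $0\le\lambda<1/B$ and $t>0$,
\begin{equation}\label{eq:comp}
\log\E e^{\lambda F_0}\le\frac{V\lambda^2}{2(1-B\lambda)},\qquad \Prob\big(F_0>\sqrt{2Vt}+Bt\big)\le e^{-t}.
\end{equation}
\end{prop}

This proposition is a direct combination of the replacement argument of \cite{Zie} with the Gaussian linearization of \cite{HKZ}. It does not center at the mean, and it excludes negative diagonal entries. Our main result has neither restriction.

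\begin{thm}[Sharp Hanson-Wright inequality: general version]\label{thm:main}
Let $X_1,\dots,X_n$ be independent $\subg(\Gamma)$ random variables in $\bH$. For every $A$ and every $t>0$,
\begin{equation}\label{eq:main}
\Prob\Big(Q-\E Q>\big(2\|\Ao\|_{\HS}\|\Gamma\|_{\HS}+\kappa\|\Ad\|_{\HS}\|\Gamma\|_{\tr}\big)\sqrt t+2\|A\|_{\op}\|\Gamma\|_{\op}\,t\Big)\le e^{-t}.
\end{equation}
The same bound holds for $\E Q-Q$.
\end{thm}

\begin{rem}[Comparison with \cite{CY}]
Without \eqref{eq:bern}, the two-sided bound for the diagonal in \cite{CY} contains the term $\|\Gamma\|_{\tr}\max_i|a_{ii}|\,t$. In \eqref{eq:main} the coefficient of $t$ involves only $\|\Gamma\|_{\op}$, which is $d$ times smaller when $\Gamma=I_d$. If \eqref{eq:bern} holds, Theorem~\ref{thm:CY} follows by applying \eqref{eq:main} to $\Ao$ and Bernstein's inequality to the diagonal sum.
\end{rem}

\subsection{Optimality}

For $p\ge2$ put
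\[
\mathcal K_p(A)=\min_{I\subset\{1,\dots,n\}}\Big\{\sum_{i\in I}|a_{ii}|+\sqrt p\,\Big(\sum_{i\notin I}a_{ii}^2\Big)^{1/2}\Big\}\le\sqrt p\,\|\Ad\|_{\HS}.
\]

\begin{thm}[Optimal constants and optimal order]\label{thm:opt}
{\rm(i)} Suppose that \eqref{eq:main} holds for $\bH=\R$ and $\Gamma=1$ with constants $(c_1,c_2,c_3)$ in place of $(2,\kappa,2)$, and with $Ce^{-t}$ in place of $e^{-t}$. Then $c_1\ge2$, $c_2\ge\kappa$ and $c_3\ge2$.

{\rm(ii)} For every $A$, $\Gamma$ and $p\ge2$,
\[
\sup\|Q-\E Q\|_{L^p}\asymp\sqrt p\,\|A\|_{\HS}\|\Gamma\|_{\HS}+p\,\|A\|_{\op}\|\Gamma\|_{\op}+\mathcal K_p(A)\|\Gamma\|_{\tr},
\]
where the supremum is over independent $\subg(\Gamma)$ variables. The same holds if it is restricted to i.i.d.\ variables with covariance $\Gamma$ or $\Gamma/2$.
\end{thm}

Thus the last term in (ii) is exactly the cost of dropping \eqref{eq:bern}. In particular, \eqref{eq:CY} is false under sub-gaussianity alone, even when $\Gamma$ is comparable to the covariance.

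In the scalar case it is customary to merge the two Hilbert-Schmidt terms.

\begin{thm}[Best constants in the classical inequality]\label{thm:scalar}
Call $(\alpha,\beta)$ admissible if
\[
\Prob\big(Q-\E Q>\alpha\|A\|_{\HS}\sqrt t+\beta\|A\|_{\op}t\big)\le e^{-t}
\]
for all $n$, $A$, $t$ and all independent standard sub-gaussian $X_i$ in $\R$. Then $(\sqrt{4+\kappa^2},2)$ is admissible, and so is $(\kappa,C)$ for a universal $C$. Every admissible pair has $\alpha\ge\kappa$ and $\beta\ge2$.
\end{thm}

So the least value of $\alpha$ is $\kappa$ and the least value of $\beta$ is $2$. Here $\sqrt{4+\kappa^2}\approx3.22$. We do not know whether the pair $(\kappa,2)$ is admissible in this merged form.

\section{$K$-means clustering in Hilbert spaces: exact recovery by semidefinite programming}\label{sec:kmeans}

\subsection{The model and the SDP relaxation}

Let $G_1^*,\dots,G_K^*$ be a partition of $\{1,\dots,n\}$ with $K\ge2$, sizes $n_k$, and $\un=\min_kn_k$. We observe $X_i=\mu_k+\delta_i$ for $i\in G_k^*$, where the $\delta_i$ are independent $\subg(\Gamma)$, not necessarily identically distributed. Put $\Delta_{kl}=\|\mu_k-\mu_l\|$ and $\Delta=\min_{k\ne l}\Delta_{kl}$. In this section $A=(\langle X_i,X_j\rangle)_{i,j}$ is the Gram matrix. The semidefinite program (SDP) of Peng and Wei \cite{PW} is
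\begin{equation}\label{eq:sdp}
\max_{Z\in\sC}\langle A,Z\rangle,\qquad \sC=\{Z\succeq0:\ \tr Z=K,\ Z\mathbf 1=\mathbf 1,\ Z_{ij}\ge0\}.
\end{equation}
The true partition corresponds to $Z^*\in\sC$, where $Z^*_{ij}=1/n_k$ if $i,j\in G_k^*$ and $Z^*_{ij}=0$ otherwise. All parameters may depend on $n$, and limits are taken as $n\to\infty$.

\subsection{Exact recovery at the Gaussian cutoff}

Define $\omega=\max_i\|\delta_i\|^2-\min_i\|\delta_i\|^2$ and
\begin{align*}
\bD^2&=4\|\Gamma\|_{\op}\log n+4\Big(\|\Gamma\|_{\op}^2\log^2n+\frac{\|\Gamma\|_{\HS}^2\log n}{\un}\Big)^{1/2},\\
\Psi&=\inf_{r\ge0}\Big\{\Big(\log K\sum_{j\le r}\gamma_j^2\Big)^{1/2}+K\gamma_{r+1}+K\Big(\frac1n\sum_{j>r}\gamma_j^2\Big)^{1/2}\Big\},
\end{align*}
where $r$ is an integer and $\gamma_j=0$ for $j>\dim\bH$.

\begin{thm}[Exact recovery by SDP]\label{thm:sdp}
Fix $\epsilon>0$ and $C_0\ge1$. Suppose that $\max_kn_k\le C_0\un$ and $\log K=o(\log n)$. If
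\[
\Delta^2\ge(1+\epsilon)\bD^2,\qquad \Psi=o(\Delta^2),\qquad \omega=o_P(\un\Delta^2),
\]
then $Z^*$ is the unique solution of \eqref{eq:sdp} with probability tending to one.
\end{thm}

\begin{rem}[Comments on the conditions]\label{rem:cond}
Let $\zeta=\|\Gamma\|_{\HS}\sqrt{\log n}+\|\Gamma\|_{\op}\log n$, so that $\zeta\le\sqrt{\un}\,\bD^2=o(\un\Delta^2)$. Proposition~\ref{prop:comp} gives $\omega\le\|\Gamma\|_{\tr}+O_P(\zeta)$. Hence the condition on $\omega$ holds if $\|\Gamma\|_{\tr}=o(\un\Delta^2)$. It also holds if, as in \cite{CY}, the noise satisfies \eqref{eq:bern} and its covariances have equal traces, because then $\omega=O_P(\zeta)$.

The choice $r=0$ gives $\Psi\le K\|\Gamma\|_{\op}+K\|\Gamma\|_{\HS}/\sqrt n$, which is the order of separation required in \cite{CY,GV}. It shows that $\Psi=o(\bD^2)$ whenever $K=o(\log n)$.

For $N(0,\sigma^2I_p)$ noise and equal cluster sizes, $\bD^2$ is the cutoff of \cite{CYcut}. There it is shown to be necessary for any method, in a minimax sense, when $K\le\log n$, and sufficient for the SDP when $K\le c\log n/\log\log n$. Unlike the rate in \cite{CY}, Theorem~\ref{thm:sdp} is asymptotic and does not address partial recovery.
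\end{rem}

The condition on $\Psi$ cannot be dropped.

\begin{prop}[Failure of SDP in high dimension]\label{prop:fail}
Let $\delta_i\sim N(0,I_p)$ and let the clusters have equal sizes. Suppose that $K^2\log n=o(p)$ and $p=o(n)$. If $\max_{k,l}\Delta_{kl}^2\le(2-\epsilon)K$ for a fixed $\epsilon>0$, then with probability tending to one $Z^*$ is not a solution of \eqref{eq:sdp}.
\end{prop}

For example, take $K=\lceil10\log n\rceil$, $p=\lceil\log^4n\rceil$ and equidistant centers with $\Delta^2=19\log n$. The SDP fails, although $\bD^2\sim8\log n$.

\subsection{Implications for functional data}

For functional data the operator $\Gamma$ is usually fixed. Then $\bD^2\sim8\|\Gamma\|_{\op}\log n$, and letting $r\to\infty$ gives $\Psi\le\|\Gamma\|_{\HS}\sqrt{\log K}$. Theorem~\ref{thm:sdp} and Remark~\ref{rem:cond} therefore give the following.

\begin{cor}[Exact recovery with many clusters]
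Let $\Gamma$ be fixed, $\max_kn_k\le C_0\un$ and $K=n^{o(1)}$. If $\Delta^2\ge(8+\epsilon)\|\Gamma\|_{\op}\log n$, then $Z^*$ is the unique solution of \eqref{eq:sdp} with probability tending to one.
\end{cor}

In this setting \cite{CY} needs $\Delta^2\gtrsim\|\Gamma\|_{\op}\max\{K,\log n\}$, together with \eqref{eq:bern}, equal traces and a rounding step.

\section{Proofs of the main results}

Throughout we abbreviate $\gamma=\|\Gamma\|_{\op}$, $s=\|\Gamma\|_{\HS}$ and $\tau=\|\Gamma\|_{\tr}$. For probability measures $\nu$ and $P$ with relative entropy $h=\KL(\nu\|P)$, we use the variational inequality $\E_\nu f\le h+\log\E_Pe^f$; see \cite[Chapter 4]{BLM}. Suppose that $\log\E_Pe^{\lambda f}\le V\lambda^2/(2(1-B\lambda))$ for $0\le\lambda<1/B$, where $B\ge0$. Optimizing over $\lambda$ in the variational inequality and in Markov's inequality gives
\begin{equation}\label{eq:DV}
\E_\nu f\le\sqrt{2Vh}+Bh,\qquad P\big(f>\sqrt{2Vt}+Bt\big)\le e^{-t}.
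\end{equation}

\subsection{Proofs for Section~\ref{sec:HW}}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $a\ge0$ and $z\in\bH$. Let $\pi$ be an orthogonal projection of finite rank, and let $g$ be an independent standard Gaussian vector in its range. By Tonelli's theorem,
\[
\E e^{a\|\pi X_i\|^2+\langle z,X_i\rangle}=\E e^{\langle z+\sqrt{2a}\,g,X_i\rangle}\le\E e^{\langle z+\sqrt{2a}\,g,G_i\rangle}=\E e^{a\|\pi G_i\|^2+\langle z,G_i\rangle}.
\]
By monotone convergence we may replace $\pi$ by the identity in the outer terms. As a function of $x_i$ alone, $\lambda F(x)$ equals $a\|x_i\|^2+\langle z,x_i\rangle$ plus a constant, with $a\ge0$. Replacing $X_i$ by $G_i$ one index at a time proves the comparison.

After diagonalization, $F(G)$ has the law of $\sum_j(\theta_jg_j^2+\beta_jg_j)$. Here the $g_j$ are i.i.d.\ $N(0,1)$, the $\theta_j$ are the eigenvalues of $A\otimes\Gamma$, and $\sum_j\beta_j^2=\sum_i\langle\Gamma b_i,b_i\rangle$. As in \cite{LM}, we use $-x-\frac12\log(1-2x)\le x^2/(1-2|x|)$ for $|x|<1/2$ to get
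\[
\log\E e^{\lambda F_0}\le\sum_j\Big(-\lambda\theta_j-\frac12\log(1-2\lambda\theta_j)+\frac{\lambda^2\beta_j^2}{2(1-2\lambda\theta_j)}\Big)\le\frac{V\lambda^2}{2(1-B\lambda)} .
\]
The tail bound follows from \eqref{eq:DV}.
\end{proof}

The next lemma limits how far a change of measure can move the means and variances of one sub-gaussian vector.

\begin{lem}[Means and variances under a change of measure]\label{lem:one}
Let $P$ be a standard sub-gaussian law on $\R^d$ with coordinate variances $\sigma_k^2$, and let $h=\KL(\nu\|P)<\infty$. Let $m_k$ and $v_k$ be the mean and variance of the $k$th coordinate under $\nu$, and put $\rho_k=(\sqrt{v_k}-1)_+$. Then
\begin{align}
\sum_{k=1}^d(m_k^2+\rho_k^2)&\le2h,\label{eq:one1}\\
\sum_{k=1}^d\gamma_k(m_k^2+v_k-\sigma_k^2)&\le\kappa\tau\sqrt h+2\gamma h,\label{eq:one2}\\
\sigma_k^2-v_k+\rho_k^2&\le\kappa\sqrt h\qquad\text{for each }k.\label{eq:one3}
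\end{align}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:square} and \eqref{eq:DV}, the second moments of $\nu$ are finite, and for each $r\le d$,
\[
\sum_{k\le r}(m_k^2+v_k-\sigma_k^2)\le\kappa r\sqrt h+2h .
\]
Multiply by $\gamma_r-\gamma_{r+1}$ if $r<d$ and by $\gamma_d$ if $r=d$, and add. This proves \eqref{eq:one2}.

For \eqref{eq:one1}, put $w_k=\max(v_k,1)$, and let $b$ have independent coordinates $b_k\sim N(m_k,w_k-1)$. The function $\varphi(x)=\E_be^{\langle b,x\rangle-\|b\|^2/2}$ satisfies $\E_P\varphi\le1$. It is also the density of $\bigotimes_kN(m_k,w_k)$ with respect to $N(0,I_d)$. Hence
\[
2h\ge2\E_\nu\log\varphi=\sum_k\Big(m_k^2+v_k-\frac{v_k}{w_k}-\log w_k\Big)=\sum_k(m_k^2+w_k-1-\log w_k).
\]
Since $\log w\le2(\sqrt w-1)$, we have $w_k-1-\log w_k\ge\rho_k^2$, and \eqref{eq:one1} follows.

For \eqref{eq:one3}, recall that $\sigma_k^2\le1$. If $v_k\ge1$, the left side equals $\sigma_k^2+1-2\sqrt{v_k}\le0$. If $v_k<1$, it equals $\sigma_k^2-v_k\le1$. So we may assume $v_k<1$ and $\kappa\sqrt h<1$. Let $\varepsilon$ be an independent random sign. Under $P$,
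\[
\E e^{u\varepsilon(x_k-m_k)}\le\cosh(um_k)\,e^{u^2/2}\le e^{u^2(1+m_k^2)/2}.
\]
Thus $W=(x_k-m_k)^2/(1+m_k^2)$ is the square of a standard sub-gaussian variable. Consequently $f=\E_PW-W$ has mean zero, variance at most $v_*$, and $f\le1\le\sqrt{v_*}$.

We now apply Bennett's argument \cite{Ben}. Let $\lambda>0$. On $(-\infty,\sqrt{v_*}]$, the function $e^{\lambda y}$ lies below the convex quadratic that agrees with it at $\sqrt{v_*}$ and is tangent to it at $-\sqrt{v_*}$. Therefore $\E_Pe^{\lambda f}\le\cosh(\lambda\sqrt{v_*})\le e^{v_*\lambda^2/2}$. By \eqref{eq:DV} we get $\E_\nu f\le\kappa\sqrt h$, that is,
\[
\sigma_k^2+m_k^2-v_k\le\kappa\sqrt h\,(1+m_k^2)\le\kappa\sqrt h+m_k^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We tensorize Lemma~\ref{lem:one} by the chain rule for relative entropy, in the manner of the transportation method \cite{Mar,Tal}.

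{\bf Step 1: reduction to an entropy bound.} Let $\phi_k$ be orthonormal eigenvectors for the non-zero eigenvalues $\gamma_k$. Each $X_i$ lies almost surely in their closed span. With $\xi_{ik}=\gamma_k^{-1/2}\langle X_i,\phi_k\rangle$,
\[
Q=\sum_k\gamma_k\sum_{i,j}a_{ij}\xi_{ik}\xi_{jk},
\]
where the series converges almost surely and in $L^1$. By Fatou's lemma it suffices to prove \eqref{eq:main} for the sum over $k\le d$, which we again call $Q$. The vectors $\xi_i=(\xi_{ik})_{k\le d}$ are independent and standard sub-gaussian. Let $P=P_1\otimes\dots\otimes P_n$ be their joint law.

We shall show that if $\nu$ has a bounded density with respect to $P$ and $\KL(\nu\|P)\le t$, then
\begin{equation}\label{eq:goal}
\E_\nu Q-\E_PQ\le\big(2s\|\Ao\|_{\HS}+\kappa\tau\|\Ad\|_{\HS}\big)\sqrt t+2\gamma\|A\|_{\op}t .
\end{equation}
This suffices. If the event in \eqref{eq:main} had probability greater than $e^{-t}$, then $P$ conditioned on that event would have relative entropy less than $t$ and would violate \eqref{eq:goal}.

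{\bf Step 2: splitting the variables.} Let $\nu_i$ be the conditional law of $\xi_i$ under $\nu$, given $\mathcal F_{i-1}=\sigma(\xi_1,\dots,\xi_{i-1})$. Put $h_i=\KL(\nu_i\|P_i)$. The chain rule gives $\sum_i\E_\nu h_i\le t$. Let $\sigma_{ik}^2,m_{ik},v_{ik},\rho_{ik}$ be the quantities of Lemma~\ref{lem:one} for the pair $(P_i,\nu_i)$. They are $\mathcal F_{i-1}$-measurable. Write $\xi_{ik}=u_{ik}+y_{ik}$, where
\[
y_{ik}=\frac{\xi_{ik}-m_{ik}}{1+\rho_{ik}},\qquad u_{ik}=m_{ik}+\rho_{ik}y_{ik}.
\]
These variables are in $L^2(\nu)$. Given $\mathcal F_{i-1}$, the variable $y_{ik}$ has mean zero and variance $\min(v_{ik},1)$. Hence $u_{ik}$ has conditional mean $m_{ik}$ and conditional second moment $m_{ik}^2+\rho_{ik}^2$. For $j<i$ it follows that
\[
\E_\nu[\xi_{ik}\xi_{jk}]=\E_\nu[m_{ik}(u_{jk}+y_{jk})]=\E_\nu[u_{ik}u_{jk}]+\E_\nu[m_{ik}y_{jk}].
\]
Define
\[
U_i=\sum_k\gamma_k(m_{ik}^2+\rho_{ik}^2),\qquad D_i=\sum_k\gamma_k(v_{ik}-\rho_{ik}^2-\sigma_{ik}^2),\qquad T=2\sum_{i,k}\E_\nu\Big[m_{ik}\,\gamma_k\sum_{j<i}a_{ij}y_{jk}\Big].
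\]
Then
\begin{align}
\E_\nu Q-\E_PQ&=\sum_k\gamma_k\,\E_\nu\sum_{i,j}a_{ij}u_{ik}u_{jk}+\sum_ia_{ii}\E_\nu D_i+T\notag\\
&\le\sum_i\E_\nu\big[\|A\|_{\op}U_i+a_{ii}D_i\big]+T.\label{eq:split}
\end{align}

{\bf Step 3: the cross term.} For fixed $k$, the $y_{jk}$ are orthogonal in $L^2(\nu)$ and have norm at most one. Also $\sum_{i,k}\E_\nu m_{ik}^2\le2t$ by \eqref{eq:one1}. The Cauchy-Schwarz inequality gives
\[
T\le2\sqrt{2t}\,\Big(\sum_k\gamma_k^2\sum_{j<i}a_{ij}^2\Big)^{1/2}\le2s\|\Ao\|_{\HS}\sqrt t .
\]

{\bf Step 4: the remaining terms.} Lemma~\ref{lem:one} yields
\[
U_i\le2\gamma h_i,\qquad U_i+D_i\le\kappa\tau\sqrt{h_i}+2\gamma h_i,\qquad -D_i\le\kappa\tau\sqrt{h_i}.
\]
If $a_{ii}\ge0$, write $\|A\|_{\op}U_i+a_{ii}D_i=(\|A\|_{\op}-a_{ii})U_i+a_{ii}(U_i+D_i)$ and use the first two bounds. If $a_{ii}<0$, use the first and the third. In both cases
\[
\|A\|_{\op}U_i+a_{ii}D_i\le\kappa\tau|a_{ii}|\sqrt{h_i}+2\gamma\|A\|_{\op}h_i .
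\]
Finally, $\sum_i|a_{ii}|\,\E_\nu\sqrt{h_i}\le\|\Ad\|_{\HS}\sqrt t$. Substituting into \eqref{eq:split} proves \eqref{eq:goal}. The lower tail follows on replacing $A$ by $-A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(i) Take $n=1$, $A=1$ and $X_1\sim N(0,1)$. Since $\log\Prob(X_1^2>x)\sim-x/2$, letting $t\to\infty$ gives $c_3\ge2$.

Next take $A=I_n$ and i.i.d.\ $X_i$ with $\Var(X_i^2)=v>0$. As $n\to\infty$, the central limit theorem gives $\Prob(N(0,v)>c_2\sqrt t)\le Ce^{-t}$ for every $t$. Hence $c_2\ge\sqrt{2v}$, and the supremum over $v$ gives $c_2\ge\kappa$.

Finally take $n$ even, Gaussian $X_i$, and $Q=2\sum_{j\le n/2}X_{2j-1}X_{2j}$. Here $\Ad=0$, $\|A\|_{\HS}^2=n$, $\|A\|_{\op}=1$ and $\Var Q=2n$. The same argument gives $c_1\ge2$.

(ii) Let $I$ attain $\mathcal K_p(A)$. Write $A=A'+A_+-A_-$, where the diagonal matrices $A_\pm$ contain the positive and negative parts of $a_{ii}$, $i\in I$. Then $\|A'\|_{\op}\le2\|A\|_{\op}$, and integrating \eqref{eq:main} bounds the contribution of $A'$ as required. The forms $Q_\pm$ with matrices $A_\pm$ are non-negative. So Proposition~\ref{prop:comp} gives
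\[
\|Q_\pm-\E Q_\pm\|_{L^p}\le2\|Q_\pm\|_{L^p}\lesssim\tau\sum_{i\in I}|a_{ii}|+\sqrt p\,s\|A\|_{\HS}+p\gamma\|A\|_{\op}.
\]
This proves the upper bound.

For the lower bound we use two known estimates, for i.i.d.\ standard Gaussians $g_j$ \cite{Lat} and for i.i.d.\ random signs $\varepsilon_i$ \cite{Hit}:
\[
\Big\|\sum_j\theta_j(g_j^2-1)\Big\|_{L^p}\asymp\sqrt p\,\|\theta\|_2+p\|\theta\|_\infty,\qquad\Big\|\sum_ia_{ii}\varepsilon_i\Big\|_{L^p}\asymp\mathcal K_p(A).
\]
With $X_i=G_i\sim N(0,\Gamma)$, the first estimate gives the first two terms. The variables $X_i=\frac12(1+\varepsilon_i)G_i$ are $\subg(\Gamma)$ with covariance $\Gamma/2$, and they satisfy $\E[Q-\E Q\mid\varepsilon]=\frac\tau2\sum_ia_{ii}\varepsilon_i$. Jensen's inequality and the second estimate give the third term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
The first pair is admissible by Theorem~\ref{thm:main} and the Cauchy-Schwarz inequality. The lower bounds follow from the first two examples in the proof of Theorem~\ref{thm:opt}(i). It remains to treat $(\kappa,C)$.

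{\bf Step 1: tilting one variable.} For a standard sub-gaussian $\xi$ in $\R$, let $\Lambda(a,b)=\log\E e^{a\xi^2+b\xi}$. On the rectangle $|a|\le1/8$, $|b|\le1$, the partial derivatives of $\Lambda$ up to order three are bounded by a universal constant. Indeed, $\E e^{\xi^2/4}\le\sqrt2$, and $\E e^{a\xi^2+b\xi}\ge e^{-1/8}$ by Jensen's inequality. Put $\ell(a)=\partial_b\Lambda(a,0)$. For $|a|\le1/8$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\ell(a)|+|\Lambda(a,0)|\le C|a|,\qquad\Lambda(a,0)-a\E\xi^2\le v_*a^2/2+C|a|^3 .
\end{equation}
We claim that for all $b\in\R$,
\begin{equation}\label{eq:tilt}
\Lambda(a,b)-\Lambda(a,0)-b\ell(a)\le(1+C|a|)\,b^2/2 .
\end{equation}
If $|b|\le1$, the bound on $\partial_a\partial_b^2\Lambda$ shows that the left side differs from $\Lambda(0,b)\le b^2/2$ by at most $C|a|b^2$. If $|b|>1$, combine \eqref{eq:taylor} with the following consequence of Proposition~\ref{prop:comp}:
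\[
\Lambda(a,b)\le\Lambda(|a|,b)\le-\tfrac12\log(1-2|a|)+\frac{b^2}{2(1-2|a|)} .
\]

{\bf Step 2: tilting by the diagonal.} Normalize $\|A\|_{\op}=1$, so that $\|\Ao\|_{\op}\le2$, and let $0\le\lambda\le c$ with $c$ small. Let $\widetilde\E$ be expectation under the product law with density proportional to $\exp(\lambda\sum_ia_{ii}X_i^2)$. By \eqref{eq:taylor} and \eqref{eq:tilt}, under this law $X=\ell+X'$, where the mean vector satisfies $\|\ell\|\le C\lambda\|\Ad\|_{\HS}$ and the $X_i'$ are independent $\subg(1+C\lambda)$. Expand $X^T\Ao X$ around $\ell$ and apply \eqref{eq:comp} to $X'$. This gives
\[
\log\widetilde\E e^{\lambda X^T\Ao X}\le(1+C\lambda)\lambda^2\|\Ao\|_{\HS}^2+C\lambda\|\ell\|^2 .
\]
Add the second bound in \eqref{eq:taylor}, with $a=\lambda a_{ii}$, for each $i$. We obtain
\[
\log\E e^{\lambda(Q-\E Q)}\le(1+C\lambda)\frac{\lambda^2}2\big(2\|\Ao\|_{\HS}^2+v_*\|\Ad\|_{\HS}^2\big),\qquad0\le\lambda\le c.
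\]
Now apply \eqref{eq:DV} with $V=v_*\|A\|_{\HS}^2$ and $B=\max(C,1/c)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:kmeans}}

Let $\Pi=I_n-Z^*$ be the projection that centers within each cluster.

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
Constants in this proof may depend on $\epsilon$ and $C_0$. Note that $\un\ge n/(C_0K)\to\infty$. Indices follow the convention $i\in G_k^*$, $j\in G_l^*$.

{\bf Step 1: the feasible set.} For $Z\in\sC$ put $Y=\Pi Z\Pi\succeq0$, $R_i=\sum_{j\notin G_k^*}Z_{ij}$ and $R=\sum_iR_i$. Let $\bar R_k$ be the average of $R_i$ over $G_k^*$. Expanding $Y_{ii}$ gives
\begin{equation}\label{eq:Zii}
Z_{ii}-Z^*_{ii}=Y_{ii}+(\bar R_k-2R_i)/n_k\ge-2R_i/\un .
\end{equation}
We claim that
\begin{equation}\label{eq:feas}
\tr Y\le R/\un,\qquad|Y|_1\le(4+C_0)R,\qquad\sum_i\|\delta_i\|^2(Z_{ii}-Z_{ii}^*)\le2\omega R/\un .
\end{equation}
The left sides of \eqref{eq:Zii} sum to zero, and this gives the first and third bounds. (The first is also in \cite{GV}.) For the second, centering the rows or the columns of a block at most doubles its $\ell_1$ norm, so the off-diagonal blocks of $Y$ contribute at most $4R$. The $k$th diagonal block is positive semidefinite, so its $\ell_1$ norm is at most $n_k$ times its trace. These blocks contribute at most $C_0R$.

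If $R=0$, then $Y=0$ and $ZZ^*=Z^*$, so $Z=Z^*$.

{\bf Step 2: expanding the objective.} Let $W_{ij}=\langle\delta_i,\delta_j\rangle$ for $i\ne j$ and $W_{ii}=0$. Put
\[
w_{il}=\frac1{n_l}\sum_{j\in G_l^*}W_{ij},\qquad g_{il}=\langle\mu_k-\mu_l,\delta_i\rangle+w_{ik}-w_{il}.
\]
Let $\bar w_{kl}$ and $\bar g_{kl}$ be their averages over $i\in G_k^*$, and set
\[
f_{il}=g_{il}-\bar g_{kl},\qquad\eta_{kl}=\tfrac12\Delta_{kl}^2+\bar g_{kl}+\bar g_{lk}+\bar w_{kl}-\tfrac12(\bar w_{kk}+\bar w_{ll}).
\]
Both vanish when $l=k$. Since $W_{ij}=(\Pi W\Pi)_{ij}+w_{il}+w_{jk}-\bar w_{kl}$, we have
\[
A_{ij}=c_i+c_j-(\eta_{kl}+f_{il}+f_{jk})+(\Pi W\Pi)_{ij}+\|\delta_i\|^2\mathbf 1_{\{i=j\}},
\]
where $c_i=\frac12\|\mu_k\|^2+\langle\mu_k,\delta_i\rangle+w_{ik}-\frac12\bar w_{kk}$. The terms $c_i+c_j$ do not contribute to $\langle A,Z-Z^*\rangle$.

When $\eta_{kl}>0$ for all $k\ne l$, define symmetric matrices $N$ and $F$ with zero diagonal blocks by
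\[
N_{ij}=\frac{(\eta_{kl}+f_{il})(\eta_{kl}+f_{jk})}{\eta_{kl}},\qquad F_{ij}=\frac{f_{il}f_{jk}}{\eta_{kl}}\qquad(k\ne l).
\]
The matrix $N$ is a version of the blockwise rank-one certificate of \cite{IMPV,LLLSW,CYcut}. We have $\eta_{kl}+f_{il}+f_{jk}=N_{ij}-F_{ij}$. Also $F=\Pi F\Pi$, because each block of $F$ has zero row and column sums. By \eqref{eq:feas},
\begin{equation}\label{eq:obj}
\langle A,Z-Z^*\rangle\le-\langle N,Z\rangle+\langle F+W,Y\rangle+2\omega R/\un .
\end{equation}

{\bf Step 3: lower bound for $N$.} Let $l\ne k$. The quadratic part of $g_{il}$ has a symmetric matrix with zero diagonal and squared Hilbert-Schmidt norm at most $1/\un$. The definition of $\bD$ says that $\bD^4=8(\gamma\bD^2+2s^2/\un)\log n$. Since $\Delta_{kl}\ge\bD$, the parameter $V$ of Proposition~\ref{prop:comp} is at most
\[
\gamma\Delta_{kl}^2+\frac{2s^2}{\un}\le\frac{\Delta_{kl}^2\bD^2}{8\log n}.
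\]
Applying that proposition to $\pm g_{il}$ gives
\begin{equation}\label{eq:g}
\Prob\Big(|g_{il}|>\frac12\Delta_{kl}\bD\sqrt{\frac t{\log n}}+\frac{2\gamma t}{\sqrt{\un}}\Big)\le2e^{-t}.
\end{equation}
Take $t=\log(nK)+\sqrt{\log n}\sim\log n$. With probability tending to one, for all $i$ and $l\ne k$,
\[
|g_{il}|\le\Big(\frac1{2\sqrt{1+\epsilon}}+o(1)\Big)\Delta_{kl}^2 .
\]
Each $\bar w_{kl}$, including $\bar w_{kk}$, is a diagonal-free form whose matrix has Hilbert-Schmidt norm at most $1/\un$. Moreover $\bar g_{kl}-\bar w_{kk}+\bar w_{kl}$ is $\subg(\gamma\Delta_{kl}^2/\un)$. Apply \eqref{eq:comp} with $t=3\log n$ and a union bound. With probability tending to one, all $|\bar w_{kl}|$ are at most $C\Delta^2/\sqrt{\un}$, and all $|\bar g_{kl}|$ are at most $C\Delta_{kl}^2/\sqrt{\un}$.

Hence there is an event $\mathcal G$, with $\Prob(\mathcal G)\to1$, on which for all $k\ne l$,
\[
\eta_{kl}=\big(\tfrac12+o(1)\big)\Delta_{kl}^2,\qquad\eta_{kl}+f_{il}\ge c\Delta_{kl}^2 .
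\]
On $\mathcal G$ we have $\langle N,Z\rangle\ge c\Delta^2R$ for every $Z\in\sC$.

{\bf Step 4: a truncation bound.} Put $q=2+2\log K$. Let $M$ be a random $n\times n$ matrix with $\|M_{ij}\|_{L^q}\le b$ for all $i,j$; no independence is needed. Let $M'_{ij}=M_{ij}\mathbf 1_{\{|M_{ij}|>eb\}}$. Then $\E(M'_{ij})^2\le b^2e^{2-q}=b^2/K^2$, so $\E\|M'\|_{\HS}\le nb/K\le C_0\un b$. By \eqref{eq:feas},
\begin{equation}\label{eq:trunc}
\langle M,Y\rangle\le eb\,|Y|_1+\|M'\|_{\HS}\tr Y\le O_P(b)\,R ,
\end{equation}
where the $O_P$ factor does not depend on $Z$.

{\bf Step 5: bounds for $F$ and $W$.} We have $q=o(\log n)$ and $\gamma\le\bD^2/(8\log n)$. Integrating \eqref{eq:g} therefore gives $\|g_{il}\|_{L^{2q}}\lesssim\Delta_{kl}\bD\sqrt{q/\log n}$, and the same bound holds for $f_{il}$. So \eqref{eq:trunc} applies to $M=F\mathbf 1_{\mathcal G}$ with $b\lesssim\bD^2q/\log n=o(\Delta^2)$.

Choose $r$ attaining $\Psi$ within a factor of two. Projecting the $\delta_i$ onto the top $r$ eigenvectors of $\Gamma$ and onto their orthogonal complement splits $W$ as $W'+W''$. Proposition~\ref{prop:comp} gives
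\[
\|W'_{ij}\|_{L^q}\lesssim\Big(q\sum_{a\le r}\gamma_a^2\Big)^{1/2}+q\gamma\lesssim\Psi+q\gamma=o(\Delta^2),
\]
so \eqref{eq:trunc} applies to $W'$ as well.

For a unit vector $x\in\R^n$, the form $x^TW''x$ has a diagonal-free matrix of Hilbert-Schmidt norm at most one. Apply \eqref{eq:comp} to $\pm x^TW''x$ with $t=3n$, for $x$ in a $1/4$-net of the sphere with at most $9^n$ points. With probability tending to one,
\[
\|W''\|_{\op}\lesssim\Big(n\sum_{a>r}\gamma_a^2\Big)^{1/2}+n\gamma_{r+1}\lesssim\un\Psi ,
\]
and then $\langle W'',Y\rangle\le\|W''\|_{\op}\tr Y\lesssim\Psi R$.

{\bf Step 6: conclusion.} Substitute these bounds into \eqref{eq:obj}. On $\mathcal G$, uniformly in $Z\in\sC$,
\[
\langle A,Z-Z^*\rangle\le(-c+o_P(1))\,\Delta^2R .
\]
By Step 1, $R>0$ unless $Z=Z^*$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
We exhibit a feasible direction of increase. Let $J=\mathbf 1\mathbf 1^T$ and $S=\Pi A\Pi$. The matrix $S$ is the Gram matrix of the noise after centering within clusters. Thus $S\succeq0$, $S\mathbf 1=0$, $\operatorname{rank}S\le p$, and $\tr S$ is $\chi^2$ with $(n-K)p$ degrees of freedom. In particular $\tr S=(1+o_P(1))np$.

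For $i,j$ in different clusters, $S_{ij}$ is the inner product of two independent standard sub-gaussian vectors in $\R^p$. By \eqref{eq:comp}, the largest such $|S_{ij}|$ is $O_P(\sqrt{p\log n})=o_P(p/K)$. Consider
\[
Z_1=\frac Jn+(K-1)\frac S{\tr S}.
\]
This matrix is positive semidefinite, has trace $K$ and has unit row sums. With probability tending to one, its entries between different clusters are positive. Since $Z^*$ is positive within clusters, $(1-\theta)Z^*+\theta Z_1$ then belongs to $\sC$ for all small $\theta>0$.

It remains to show that $\langle A,Z_1-Z^*\rangle>0$. First,
\[
(K-1)\frac{\langle A,S\rangle}{\tr S}=(K-1)\frac{\|S\|_{\HS}^2}{\tr S}\ge(K-1)\frac{\tr S}p=(1+o_P(1))(K-1)n .
\]
Second, $Z^*-J/n$ is a projection of rank $K-1$. So $\langle A,Z^*-J/n\rangle=\|(Z^*-J/n)\mathbf X\|_{\HS}^2$, where $\mathbf X$ is the $n\times p$ data matrix. The projected means have squared norm
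\[
\frac n{2K^2}\sum_{k,l}\Delta_{kl}^2\le(1-\epsilon/2)(K-1)n .
\]
The projected noise has expected squared norm $(K-1)p=o((K-1)n)$. By the triangle inequality, $\langle A,Z_1-Z^*\rangle\ge(\epsilon/2-o_P(1))(K-1)n$.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

If $\xi$ is standard sub-gaussian in $\R$, then
\begin{equation}\label{eq:mom}
\E\xi^{2k}\le2(2k/e)^k,\qquad k\ge1 .
\end{equation}
This follows from $x^{2k}\le2\big(2k/(eu)\big)^{2k}\cosh(ux)$ with $u=\sqrt{2k}$.

\begin{proof}[Proof of Lemma~\ref{lem:vstar}]
Finiteness follows from \eqref{eq:mom}. Let $\xi_{a,p}$ take the values $\pm a$ with probability $p/2$ each, and $0$ otherwise. Given a non-zero standard sub-gaussian $\xi$, choose $a^2=\E\xi^4/\E\xi^2$ and $p=(\E\xi^2)^2/\E\xi^4$. Then $\xi_{a,p}$ and $\xi$ have the same second and fourth moments. Jensen's inequality, under the law weighted by $\xi^2/\E\xi^2$, gives $\E\xi_{a,p}^{2k}\le\E\xi^{2k}$ for all $k\ge1$. Hence $\E e^{u\xi_{a,p}}\le\E\cosh(u\xi)\le e^{u^2/2}$, and the supremum defining $v_*$ may be restricted to the variables $\xi_{a,p}$.

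Such a variable is standard sub-gaussian exactly when $a^2\le x^2/(2\log(1-p+p\cosh x))$ for all $x>0$. Since $\Var(\xi_{a,p}^2)=p(1-p)a^4$, the formula follows.

Now take $p=1/7$ and $a^2=5$, so that $\Var(\xi_{a,p}^2)=150/49>3$. With $z=u^2/2$,
\[
e^{u^2/2}-\E e^{u\xi_{a,p}}=\sum_{k\ge1}\frac{c_kz^k}{k!},\qquad c_k=1-\frac{5^k}{7\,(2k-1)!!}.
\]
Here $c_1=2/7$, $c_2=c_3=-4/21$, $c_4>0$, and $c_k>1/2$ for $k\ge5$. Using $z\le1+z^2/4$, the series is at least
\[
z\Big(\frac27-\frac{2z}{21}-\frac{2z^2}{63}+\frac{z^4}{240}\Big)\ge z\Big(\frac4{21}-\frac{z^2}{18}+\frac{z^4}{240}\Big).
\]
The last bracket is a quadratic in $z^2$ with discriminant $1/324-1/315<0$. So this $\xi_{a,p}$ is standard sub-gaussian, and $v_*>3$.
\end{proof}

\begin{lem}[Centered squared norm of a sub-gaussian vector]\label{lem:square}
Let $\xi$ be standard sub-gaussian in $\R^r$ and $Y=\|\xi\|^2$. Then
\[
\log\E e^{\lambda(Y-\E Y)}\le\frac{v_*r^2\lambda^2}{2(1-2\lambda)},\qquad0\le\lambda<1/2 .
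\]
\end{lem}

\begin{proof}
Put $M_k=\E Y^k$ and $m=M_1$.

{\bf Case 1: $r=1$.} For $y\ge0$ and $k\ge2$ we have $|y-m|^k\le y^k-m^{k-1}(y-m)$. Indeed, if $y\le m$, then $(m-y)^k\le m^{k-1}(m-y)$. If $y\ge m$, then $(y-m)^{k-1}+m^{k-1}\le y^{k-1}$. Taking expectations gives $\E|Y-m|^k\le M_k$. By \eqref{eq:mom} and Stirling's formula,
\[
M_3<22,\qquad M_4<151,\qquad\frac{M_k}{k!}\le\frac{2^{k+1}}{\sqrt{2\pi k}}\le3\cdot2^{k-3}\quad(k\ge5).
\]
We claim that $\E(Y-m)^3\le18$. We may assume $x:=M_3>18$. The Cauchy-Schwarz inequality gives $M_2\ge x^2/151>2$ and $1\ge m\ge M_2^2/x\ge x^3/151^2$. The expression $\E(Y-m)^3=x-3mM_2+2m^3$ is non-increasing in both $m$ and $M_2$ on the region $0\le m\le1$, $M_2\ge2$. Therefore
\[
\E(Y-m)^3\le x-\frac{3x^5}{151^3}+2\Big(\frac{22^3}{151^2}\Big)^3\le\frac45\Big(\frac{151^3}{15}\Big)^{1/4}+\frac14<\frac45\cdot22+\frac14<18 .
\]
Let $z=v_*\lambda^2/(2(1-2\lambda))=v_*\sum_{k\ge2}2^{k-3}\lambda^k$. Since $v_*>3$ and $151/24<6+9/8$,
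\[
\E e^{\lambda(Y-m)}\le1+\frac{v_*}2\lambda^2+3\lambda^3+\frac{151}{24}\lambda^4+3\sum_{k\ge5}2^{k-3}\lambda^k\le1+z+\frac{z^2}2\le e^z .
\]

{\bf Case 2: $r\ge2$ and $\lambda\ge2/(3r+2)$.} By Proposition~\ref{prop:comp} and $1-\lambda\le3r\lambda/2$,
\[
\log\E e^{\lambda(Y-m)}\le\log\E e^{\lambda Y}\le r\lambda+\frac{r\lambda^2}{1-2\lambda}=\frac{r\lambda(1-\lambda)}{1-2\lambda}\le\frac{3r^2\lambda^2}{2(1-2\lambda)} .
\]

{\bf Case 3: $r\ge2$ and $0<\lambda<2/(3r+2)$.} For $k\ge2$, Stirling's formula gives
\[
2(2k/e)^k\le\sqrt2\,e^{1/(12k)}(2k-1)!!\le\tfrac32(2k-1)!! .
\]
Let $g\sim N(0,I_r)$ be independent of $\xi$. Applying \eqref{eq:mom} conditionally on $g$,
\[
M_k=\frac{\E\langle g,\xi\rangle^{2k}}{(2k-1)!!}\le\frac32\,\E\|g\|^{2k}=\frac32\,r(r+2)\cdots(r+2k-2).
\]
Put $b_k=\lambda^kr(r+2)\cdots(r+2k-2)/k!$. For $k\ge2$ we have $b_{k+1}/b_k=\lambda(r+2k)/(k+1)\le\lambda(r+4)/3<1$. Using $\log x\le x-1$,
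\[
\log\E e^{\lambda Y}-\lambda m\le\sum_{k\ge2}\frac{\lambda^kM_k}{k!}\le\frac32\cdot\frac{r(r+2)\lambda^2/2}{1-\lambda(r+4)/3}\le\frac{3r^2\lambda^2}{2(1-2\lambda)} .
\]
The last inequality is equivalent to $\frac23\lambda(r+3)(r-2)\le r-2$. This holds because $\lambda(r+3)\le5/4$. Since $v_*>3$, the proof is complete.
\end{proof}

\end{document}
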